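\documentclass[oneside]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{exmp}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\T}{\mathbb{T}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\Oo}{\mathcal{O}}
\newcommand{\oM}{\overline{\mathcal{M}}}
\newcommand{\MU}{\mathrm{MU}}
\newcommand{\GL}{\mathrm{GL}}
\DeclareMathOperator{\Exp}{Exp}
\DeclareMathOperator{\Ell}{Ell}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator*{\Res}{Res}

\begin{document}

\title{Power operations, equivariant cobordism, and orbifold elliptic genera of $\oM_{0,n}$}
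\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the psi-class intersections on $\oM_{0,n+1}$ in integral $S_n$-equivariant complex cobordism, with psi-classes at all marked points. Their generating function is characterized by being an exponential for the power operations. This refines the localization theorem of Ellis-Bloor, and extends to a wall-crossing formula for weighted curves of any genus. As an application, we obtain a closed formula for the twisted elliptic genera of $\oM_{0,n+1}$ and of the orbifold $[\oM_{0,n+1}/S_n]$.
\end{abstract}

\maketitle

\section{Introduction}

The psi-classes on the moduli space $\oM_{0,n}$ of stable rational curves have intersection numbers in the cobordism ring, which were studied by Ellis-Bloor \cite{EB1,EB2}. The main theorem of \cite{EB2} characterizes the one-point intersections by the absence of poles in a quadratic expression in their generating function, and this condition is solved there for the $\chi_y$-genus. These invariants do not record how the symmetric group permutes the marked points. Here we refine the theorem so that they do. We work over $\C$, in tom Dieck's equivariant complex cobordism $\MU_G$ \cite{tD}, with integer coefficients. This theory remembers, up to cobordism, the fixed locus and normal bundle of every subgroup of $G$, whereas the character of a representation involves only cyclic subgroups.

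First, we show that the generating function of the equivariant intersections, with psi-classes at all marked points, is an exponential for the power operations of $\MU_G$, and that this property determines it.

Second, we show that the same exponent governs the reduction morphisms to Hassett's spaces of weighted curves, in every genus.

Third, we solve the resulting equation for the elliptic genus, for all commuting pairs of permutations at once. In particular, we obtain the orbifold elliptic genera of $[\oM_{0,n+1}/S_n]$.

\subsection{Localization in equivariant cobordism}

Let $\T$ be the circle group and $T$ its standard representation. We write $e$ for the Euler class, and put $t=e(T)$. Fix classes $x_1,\dots,x_r\in\MU_{\T}$ of even degree. All our finite sets $I$ are colored by $\{1,\dots,r\}$, and $S_I$ is the group of color-preserving permutations of $I$. It acts on $\oM_{0,I_+}$, where $I_+=I\sqcup\{0\}$.

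Let $L_i$ be the cotangent line at the marking $i$. We insert $x_c(L_i^\vee)$ at each marking of color $c$, and use power operations to permute equal insertions. This gives a class $x^I\in\MU_{S_I}(\oM_{0,I_+})$; see Section \ref{Prelim}. If the insertion at $i$ is $t^{d_i}$, then
\begin{equation*}
x^I=e\Bigl(\bigoplus_{i\in I}(L_i^\vee)^{\oplus d_i}\Bigr),
\end{equation*}
which lifts the class denoted by $(-1)^{|d|}\psi^d$ in \cite{EB2}.

Let $\K_G$ be obtained from $\MU_{G\times\T}$ by inverting $e(T\otimes V)$ for all complex representations $V$ of $G$. We will see that $\K_G=\K_G^+\oplus\K_G^-$, where $\K_G^+=\MU_{G\times\T}$ and $\K_G^-$ consists of integrals of the form $\int\alpha/e(T\otimes L^\vee)$. We write $[\ \cdot\ ]_+$ for the projection to $\K_G^+$. Our generating function is the family $J=(J_I)$, with $J_I\in\K_{S_I}$, given by
\begin{equation*}
J_\emptyset=t,\qquad J_{\{i\}}=x_c\ \text{ for $i$ of color $c$},\qquad
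J_I=\int_{\oM_{0,I_+}}\frac{x^I}{e(T\otimes L_0^\vee)}\ \text{ for $|I|\ge2$}.
\end{equation*}
For a family $a=(a_B)$ indexed by nonempty sets and a set partition $\lambda$ of $I$, let $a^\lambda$ be the product of the $a_B$ over the blocks $B\in\lambda$. Power operations make it equivariant for the stabilizer $S_\lambda\subset S_I$. Define
\begin{equation*}
\Exp(a)_\emptyset=1,\qquad \Exp(a)_I=\sum_\lambda a^\lambda .
\end{equation*}
A sum over partitions will always mean the sum, over representatives of the $S_I$-orbits, of the transfers from $S_\lambda$ to $S_I$. Finally, put $V_I=\C^I/\C$ and $V_\lambda=\C^\lambda/\C\subset V_I$.

\begin{thm}\label{Main}
There is a unique family of classes $\mu_I\in\K^+_{S_I}$ such that
\begin{equation}\label{ExpFormula}
J=t\Exp(\mu/t).
\end{equation}
No other family with the same projections $[J_I]_+$ has this form. Explicitly, $\mu_{\{i\}}=J_{\{i\}}$, and for $|I|\ge2$ and $a\in\MU_\T$ we have
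\begin{align}
\mu_I&=-\biggl[\,\sum_{\lambda\ne\{I\}}\frac{\mu^\lambda}{e(T\otimes V_\lambda)}\biggr]_+,\label{Recursion}\\
\int_{\oM_{0,I_+}}a(L_0)\,x^I&=\sum_{\lambda\ne\{I\}}\int_{\P(V_\lambda)}(a\mu^\lambda)(\Oo(1))\quad\text{in }\MU_{S_I}.\label{Integrals}
\end{align}
\end{thm}

Taking all insertions equal to $1$ and forgetting the group action gives the condition of \cite[Theorem 1.6]{EB2}; see Remark \ref{Forget}. That condition is derived by singling out a marking on $\oM_{0,n}(\P^1,1)$, which breaks the symmetry. We localize instead on a variety with finitely many orbits, which parametrizes the local configurations of points on a smooth curve.

Formulas of the shape \eqref{ExpFormula} are known in coarser theories. Over $\Q$ and without the group action, such a formula is implicit in the description of quantum cobordism by Coates--Givental \cite{CG}. In permutation-equivariant $K$-theory it is due to Givental \cite{Givental}, whose theorem is the model for ours. Huq-Kuruvilla \cite{HK} treats $K$-theoretic twists by multiplicative classes of the tangent bundle, and Amini--Chou--Herr--Lee \cite{ACHL} prove permutation-equivariant string and dilaton equations in $K$-theory. The equivariant Poincar\'e polynomials were found by Getzler \cite{Getzler}. Our key step, Proposition \ref{Factorization}, is a cobordism analogue, for the spaces at hand, of Okounkov's lemma on factorizable sheaves \cite[Lemma 5.3.4]{Okounkov}; see also \cite{Rennemo}.

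\subsection{Weighted curves}

Let $I$ be nonempty, and choose rational weights $\mathbf a=(a_i)_{i\in I}$ in $(0,1]$, depending only on the color, with $2g-2+\sum a_i>0$. Let
\begin{equation*}
\rho\colon\oM_{g,I}\to\oM_{g,\mathbf a}
\end{equation*}
be Hassett's reduction morphism \cite{Hassett}. Let $i_\lambda\colon D_\lambda\to\oM_{g,\mathbf a}$ be the locus where the markings in each block $B\in\lambda$ coincide, and let $T_B$ be the tangent line at their common position. The locus is empty if some block has weight greater than $1$.

\begin{thm}\label{Wall}
For every genus $g$, with the classes $\mu_B$ of Theorem \ref{Main}, we have
\begin{equation*}
\rho_*(x^I)=\sum_\lambda(i_\lambda)_*\,\mu^\lambda\bigl((T_B)_{B\in\lambda}\bigr)\quad\text{in }\MU_{S_I}(\oM_{g,\mathbf a}).
\end{equation*}
\end{thm}

For wall-crossing of psi-classes in cohomology, see Alexeev--Guy \cite{AG} and Blankers--Cavalieri \cite{BC}. A related formula for quasimaps in $K$-theory is due to Zhang--Zhou \cite{ZZ}.

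Theorem \ref{Wall} has no distinguished marking. In genus zero, with equal weights, it expresses the class of $\oM_{0,n}$ with its full $S_n$-action through tautological integrals on the smallest symmetric Hassett space, which is $(\P^1)^n/\!/\mathrm{PGL}_2$ for odd $n$. We do not evaluate these integrals, and the closed formulas below keep the marking $0$ fixed.

\subsection{Twisted and orbifold elliptic genera}\label{EllIntro}

Let $\Lambda\subset\C$ be a lattice with Weierstrass functions $\sigma$ and $\zeta$, and let $\Lambda_\Q$ be its rational span. For $w\notin\Lambda_\Q$, $\alpha\in\C$ and $\gamma\in\C^*$, put
\begin{equation}\label{Datum}
\Phi(z;w)=e^{\alpha z}\frac{\sigma(w-z)}{\sigma(z)\sigma(w)},\qquad f(z)=\frac{\gamma}{\Phi(z;w)}.
\end{equation}
The series $z/f(z)$ defines Krichever's elliptic genus \cite{Krichever}. We have $f(z+\omega)=y(\omega)f(z)$ for $\omega\in\Lambda$, with constants $y(\omega)$. Choose an extension of $y$ to a homomorphism $\Lambda_\Q\to\C^*$. Then
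\begin{equation*}
f_v(z)=f(z+v)/y(v)
\end{equation*}
depends only on $v\in\Lambda_\Q/\Lambda$. We call $(\Lambda,f,y)$ an \textit{elliptic datum}. Every lattice $\Lambda'\supset\Lambda$ inherits an elliptic datum, with the same $w$, given by
\begin{equation}\label{Isogeny}
f^{\Lambda'}=\prod_{v\in\Lambda'/\Lambda}f_v,\qquad y^{\Lambda'}=y^{[\Lambda':\Lambda]}.
\end{equation}

Let $A=\Hom(\Lambda,\Z)\cong\Z^2$. Its characters of finite order form the group $\Lambda_\Q/\Lambda$. If $A$ acts on the fibers of a bundle $\xi$, with characters $v_j$ and corresponding Chern roots $\ell_j$, put
\begin{equation*}
F(\xi)=\prod_{v_j=0}\frac{f(\ell_j)}{\ell_j}\prod_{v_j\ne0}f_{v_j}(\ell_j).
\end{equation*}
A homomorphism $\varphi\colon A\to G$ to a finite group is a commuting pair in $G$. For a compact complex $G$-manifold $X$, let $\Ell(X;\varphi)=\int_{X^\varphi}F(TX)^{-1}$. For a suitable choice of $\alpha$, $\gamma$ and $y$, the sum $|G|^{-1}\sum_\varphi\Ell(X;\varphi)$ is the orbifold elliptic genus of Borisov--Libgober \cite{BL}.

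The finite transitive $A$-sets are the sets $A/\Hom(\Lambda',\Z)$ with $\Lambda'\supset\Lambda$. Give each a variable $q_{\Lambda'}$, and write $q=q_\Lambda$. For $\varphi\colon A\to S_n$, let $q^\varphi$ be the product of these variables over the orbits in $\{1,\dots,n\}$. Define
\begin{equation*}
N(z)=\sum_{n\ge2}\frac1{n!}\sum_{\varphi\colon A\to S_n}q^\varphi\int_{\oM_{0,n+1}^{\varphi}}\frac{1}{F(T\oM_{0,n+1})\,f_{-v_0}(z-\ell_0)},
\end{equation*}
where $v_0$ and $\ell_0$ are the character and first Chern class of $L_0$ on each component. The polar parts of $N$ record all twists by $L_0$. Indeed, $\gamma\,y(v)\Res_{z=v}(z-v)^jN(z)$ is the generating function for the integrals of $\ell_0^j/F(T\oM_{0,n+1})$ over the components with $v_0=v$. In particular,
\begin{equation}\label{Extract}
\sum_{n\ge2}\frac1{n!}\sum_\varphi q^\varphi\Ell(\oM_{0,n+1};\varphi)=\gamma\sum_{v\in\Lambda_\Q/\Lambda}y(v)\Res_{z=v}N(z).
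\end{equation}

Suppose we are given, for each $\Lambda'\supset\Lambda$, a power series $\tau_{\Lambda'}$ without constant term in the variables $q_{\Lambda''}$ with $\Lambda''\supset\Lambda'$. Put
\begin{gather*}
\delta=\sum_{\Lambda'\supset\Lambda}\tau_{\Lambda'},\qquad
\Psi(z)=\exp\biggl(-\sum_{\Lambda'\supset\Lambda}\frac{\tau_{\Lambda'}}{[\Lambda':\Lambda]}\sum_{v\in\Lambda'/\Lambda}\zeta(z-v)\biggr),\\
\langle h(z)\rangle=\sum_{v\in\Lambda_\Q/\Lambda}\Res_{z=v}\ h(z)\Psi(z)\biggl(\frac{f(z)}{y(v)^2}+\frac{q}{y(v)}\biggr).
\end{gather*}
The next statement does not depend on the coset representatives used in these sums.

\begin{thm}\label{Elliptic}
There is a unique family $(\tau_{\Lambda'})$ for which the equation
\begin{equation}\label{TauEquation}
\langle\Phi(-z;w+\delta)\rangle=0
\end{equation}
holds for the datum $(\Lambda,f,y)$ and for each of the data \eqref{Isogeny}. For this family and $u\notin\Lambda_\Q$,
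\begin{equation*}
N(u)=-\frac{\langle\Phi(u-z;w+\delta)\rangle}{\Psi(u)}.
\end{equation*}
\end{thm}

Setting $q_{\Lambda'}=q^{[\Lambda':\Lambda]}$ in \eqref{Extract} gives the orbifold elliptic genera of $[\oM_{0,n+1}/S_n]$. The sum over lattices in $\Psi$ plays the role of the Hecke operators in the formula of Dijkgraaf--Moore--Verlinde--Verlinde \cite{DMVV} for symmetric products. Setting instead $q_{\Lambda'}=0$ for all $\Lambda'\ne\Lambda$ forgets the group action, and leaves a single series to invert.

\begin{cor}\label{Ordinary}
Let $\tau(q)$ be the compositional inverse of the series
\begin{equation*}
q(\tau)=-\frac{\Res_{z=0}\,e^{-\tau\zeta(z)}\Phi(-z;w+\tau)f(z)}{\Res_{z=0}\,e^{-\tau\zeta(z)}\Phi(-z;w+\tau)}.
\end{equation*}
Then, with $\tau=\tau(q)$,
\begin{multline*}
\sum_{n\ge2}\frac{q^n}{n!}\int_{\oM_{0,n+1}}\frac{1}{F(T\oM_{0,n+1})f(u-\ell_0)}\\
=-e^{\tau\zeta(u)}\Res_{z=0}\,e^{-\tau\zeta(z)}\Phi(u-z;w+\tau)\bigl(f(z)+q\bigr).
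\end{multline*}
\end{cor}

The elliptic genus degenerates to the $\chi_y$-genus, so this is the elliptic counterpart of \cite[Theorem 1.4]{EB2}.

\section{Equivariant cobordism, polar parts, and power operations}\label{Prelim}

\subsection{Equivariant cobordism}

For a compact Lie group $G$, we write $\MU_G(X)$ for the even part of $\MU_G^*(X)$, and omit $X$ if it is a point. For $X$ of finite homotopy type, a homogeneous class is represented by a based $G$-map $S^V\wedge X_+\to\mathrm{Th}(\xi)$, where $V$ is a complex representation and $\xi$ a complex $G$-vector bundle. We use the following standard properties; see \cite{tD}, \cite{GM}, \cite[Example 6.1.53]{Schwede} and \cite[Section 4]{Ganter}.

\begin{enumerate}
\item[(a)] The theory is contravariant in the pair $(G,X)$. If a closed normal subgroup $H$ acts freely on $X$, then $\MU^*_{G/H}(X/H)\to\MU^*_G(X)$ is an isomorphism.
\item[(b)] Complex bundles have natural multiplicative Thom classes. Hence there are Euler classes, Gysin sequences, and pushforwards along proper equivariant morphisms of smooth varieties. The projection, self-intersection and transverse base change formulas hold. Pushforward along a finite covering is the transfer.
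\item[(c)] Smash powers of representing maps define power operations
\begin{equation*}
P^m\colon\MU_G(X)\to\MU_{G\wr S_m}(X^m),
\end{equation*}
extended to inhomogeneous classes by the binomial formula. They are natural and multiplicative. On the evident subgroups, $P^{k+m}$ restricts to $P^k\times P^m$, and $P^{km}$ to $P^k\circ P^m$. They send Thom classes to Thom classes, and so commute with Euler classes and pushforwards.
\end{enumerate}

For $a\in\MU_{G\times\T}$ and a $G$-line bundle $L$ on $X$, we define $a(L)\in\MU_G(X)$ by pulling $a$ back to the unit circle bundle and descending by (a). We normalize the action so that $T$ descends to $L$. In the same way, a class for $\T^m\rtimes G$ can be evaluated on $m$ line bundles permuted by $G$.

\subsection{Polar parts}

Euler classes in $\MU_G$ are often zero divisors, and we first show that those we invert are not. For related results on unitary groups, see Schwede \cite{SchwedeChern}. Let $\P(V)$ be the space of lines in $V$, and let $Q=V/\Oo(-1)$.

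\begin{lem}\label{Split}
The map $\MU^*_{G\times\T}\to\MU^*_G(\P(V))$ given by $a\mapsto a(\Oo(1))$ has the right inverse
\begin{equation*}
\beta\mapsto\int_{\P(V)}\beta\cdot e(T\otimes Q).
\end{equation*}
Its kernel is generated by $e(T\otimes V)$, which is not a zero divisor.
\end{lem}

\begin{proof}
The composite sends $\beta$ to $\mathrm{pr}_{2*}\bigl(\mathrm{pr}_1^*\beta\cdot e(\mathrm{pr}_1^*Q\otimes\mathrm{pr}_2^*\Oo(1))\bigr)$. This bundle on $\P(V)\times\P(V)$ has a tautological section vanishing transversely along the diagonal, so the composite is the identity. Since $S(T\otimes V)/\T=\P(V)$, the map $a\mapsto a(\Oo(1))$ is restriction to the sphere $S(T\otimes V)$. It is surjective in all degrees, so the Gysin sequence breaks into short exact sequences. This gives the last assertion.
\end{proof}

\begin{cor}\label{Regular}
Let $V$ be a representation of a compact Lie group $\Gamma$ on which a central circle acts with weight one. Then $e(V)$ is not a zero divisor in $\MU_\Gamma^*$.
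\end{cor}

\begin{proof}
Multiplication $m\colon\Gamma\times\T\to\Gamma$ is a split surjective homomorphism, so $m^*$ is injective. Moreover $m^*e(V)=e(T\otimes V)$.
\end{proof}

Thus $\K_G^+$ is a subring of $\K_G$. For a compact complex $G$-manifold $X$ and a line subbundle $L^\vee$ of the trivial bundle with fiber $V$, put
\begin{equation}\label{PolarIntegral}
\int_X\frac{\beta}{e(T\otimes L^\vee)}:=\frac1{e(T\otimes V)}\int_X\beta\cdot e\bigl(T\otimes (V/L^\vee)\bigr)\in\K_G.
\end{equation}
This is unchanged if we enlarge $V$, or push $\beta$ forward along the classifying map $X\to\P(V)$. Hence these elements form a subgroup $\K_G^-$, and Lemma \ref{Split} gives $\K_G=\K_G^+\oplus\K_G^-$. Similarly, the formula
\begin{equation*}
\Res\frac{a}{e(T\otimes V)}=\int_{\P(V)}a(\Oo(1))
\end{equation*}
defines a map $\K_G\to\MU_G$, because the class of $\P(V)$ in $\P(V\oplus V')$ is $e(V'\otimes\Oo(1))$. It vanishes on $\K^+_G$. By Lemma \ref{Split}, for $a\in\MU_\T$ we have
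\begin{equation}\label{Residue}
\Res\Bigl(a\int_X\frac{\beta}{e(T\otimes L^\vee)}\Bigr)=\int_Xa(L)\,\beta .
\end{equation}

\subsection{Products over a partition}

For a partition $\lambda$ of $I$, let $\Gamma_\lambda=\T^\lambda\rtimes S_\lambda$. If $m_B$ blocks are isomorphic to the colored set $B$, then $\Gamma_\lambda$ is the product of the groups $(S_B\times\T)\wr S_{m_B}$ over the isomorphism classes of blocks. Given spaces $X_B$ and classes $a_B\in\MU_{S_B\times\T}(X_B)$, compatible with bijections of colored sets, define
\begin{equation*}
a^\lambda=\prod_{[B]}P^{m_B}(a_B)\in\MU_{\Gamma_\lambda}\Bigl(\prod_{B\in\lambda}X_B\Bigr).
\end{equation*}
By (c), this construction is multiplicative and commutes with pullback and pushforward. It is also \textit{transitive}, in the following sense. If $\lambda$ refines $\pi$, we may multiply first inside each block of $\pi$, and then over the blocks of $\pi$. The result is the restriction of $a^\lambda$ to the subgroup preserving $\pi$.

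The partition into singletons and the classes $x_c$ give a class $x^I\in\MU_{\T^I\rtimes S_I}$. On a moduli space of curves, $x^I$ stands for its value on $(L_i^\vee)_{i\in I}$.

In the definition of $\Exp$, and in \eqref{Recursion} and \eqref{Integrals}, we restrict $a^\lambda$ to the diagonal circle in $\T^\lambda$. It is then defined for $a_B\in\K_{S_B}$, by treating numerators and denominators separately. Transfers extend to $\K$ by the projection formula, since every representation of $S_\lambda$ is a summand of the restriction of a representation of $S_I$. They commute with $\Res$.

\section{Localization}

\subsection{Points on the affine line}

Let $S_I\times\T$ act on $X=\A^I=T\otimes\C^I$. For $B\subset I$, let $D_B$ be the locus where the points indexed by $B$ coincide, and let $i_\lambda$ be the inclusion of $D_\lambda=\bigcap_{B\in\lambda}D_B$. Let $T_i$ be the tangent line of $\A^1$ at the $i^{\text{th}}$ point. Over $D_B$, the bundles $T_i$ with $i\in B$ agree, and we denote them by $T_B$.

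Let $b\colon\widetilde X\to X$ be the blow-up of the product of the ideals of the $D_B$ with $|B|\ge2$. This is the Fulton--MacPherson space of $\A^1$ \cite{FM}. It is smooth, and has one boundary divisor $E_B$ with image $D_B$ for each such $B$. It is also the open part of $\oM_{0,I}(\P^1,1)$ where no marking maps to $\infty$. The derivative of the stable map at the marking $i$ vanishes to first order along each $E_B$ with $i\in B$, and nowhere else. Therefore
\begin{equation}\label{Lines}
L_i^\vee=b^*T_i\otimes\Oo\Bigl(-\sum_{B\ni i}E_B\Bigr).
\end{equation}
We will use the same notation on other varieties $X$ with loci $D_B$ and line bundles $T_i$ modeled locally on these, taking \eqref{Lines} as the definition of $L_i$. In each case we get a class $x^I$ on $\widetilde X$.

\begin{lem}\label{Affine}
For $I\neq\emptyset$, we have $b_*(x^I)=e(T\otimes V_I)\,J_I$ in $\MU_{S_I\times\T}(\A^I)=\K^+_{S_I}$.
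\end{lem}

\begin{proof}
This is clear for $|I|=1$, so let $|I|\ge2$. Residues identify $V_I^\vee$ with the sections of the dualizing sheaf of a stable curve having at most simple poles at the markings in $I$. Evaluation at the marking $0$ gives an equivariant inclusion $L_0^\vee\subset V_I$. Its classifying map is Kapranov's morphism $\oM_{0,I_+}\to\P(V_I)$, the blow-up of the product of the ideals of the projectivized diagonals \cite{Kapranov,DCP}.

Blowing up $D_I\subset\A^I$ first, we see that $\widetilde X$ is the total space of $T\otimes(\C\oplus L_0^\vee)$ over $\oM_{0,I_+}$. The map $b$ is its inclusion in $\oM_{0,I_+}\times\A^I$ followed by the projection. The zero section consists of the stable maps whose markings all lie on a curve contracted to $0$. There the $L_i$ are the usual cotangent lines, with trivial $\T$-action, so $x^I$ is pulled back from $\oM_{0,I_+}$. Finally, $\widetilde X$ is cut out in $\oM_{0,I_+}\times\A^I$ by a transverse section of $T\otimes(V_I/L_0^\vee)$. The lemma now follows from \eqref{PolarIntegral}.
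\end{proof}

\subsection{The space of local configurations}

Near a configuration with several clusters, the map $b$ is a product of the maps for the clusters. This does not by itself give an identity in cobordism, since a class which vanishes locally need not vanish. We therefore pass to a larger space, in which each cluster can be rotated separately.

Let $n=|I|\ge1$. Let $W_I$ be the set of commutative unital algebra structures on $\C^{2n}$, together with algebra homomorphisms $\varepsilon_i\colon\C^{2n}\to\C$ for $i\in I$, which are isomorphic to
\begin{equation}\label{Algebra}
\C[s]\Big/\prod_{i\in I}(s-z_i)^2,\qquad \varepsilon_i(s)=z_i,
\end{equation}
for some $z\in\A^I$. Equivalently, the algebra is generated by one element, and multiplication by any $a$ has characteristic polynomial $\prod_i(s-\varepsilon_i(a))^2$. Thus $W_I$ is a locally closed subvariety of a space of tensors. It carries an action of $\GL_{2n}\times S_I$, and we put $G_I=U(2n)\times S_I$.

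Let $D_B\subset W_I$ be the locus where the $\varepsilon_i$ with $i\in B$ agree. Let $T_i$ be the bundle of derivations $\C^{2n}\to\C$ at $\varepsilon_i$. The exponent $2$ in \eqref{Algebra} ensures that it is a line bundle.

For a nonzero vector $a\in\C^{2n}$, consider the open subset of $W_I$ on which $a$ generates the algebra. Setting $z_i=\varepsilon_i(a)$ and $\theta(h)=h(a)$ identifies it with
\begin{equation}\label{Chart}
\A^I\times\{\text{linear isomorphisms }\theta\colon\C[s]_{<2n}\to\C^{2n}\text{ with }\theta(s)=a\}.
\end{equation}
The inverse transports the structure \eqref{Algebra} along $\theta$. In this chart the $D_B$ and $T_i$ are pulled back from $\A^I$. Hence $W_I$ is smooth, and $b\colon\widetilde W_I\to W_I$ and $x^I\in\MU_{G_I}(\widetilde W_I)$ are defined.

For a partition $\pi$ of $I$, identify $\C^{2n}$ with $\bigoplus_{B\in\pi}\C[s]_{<2|B|}$ so that the monomials are orthonormal. Define
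\begin{equation*}
\phi_\pi\colon\prod_{B\in\pi}\A^B\to W_I,\qquad z\mapsto\prod_{B\in\pi}\Bigl(\C[s]\Big/\prod_{i\in B}(s-z_i)^2\Bigr),
\end{equation*}
with $\varepsilon_i$ the evaluation at $z_i$ on the factor containing $i$. The group $\Gamma_\pi$ rotates and permutes the copies of the affine line. This gives an embedding $\Gamma_\pi\subset G_I$ for which $\phi_\pi$ is equivariant. Let $O_\pi$ be the orbit of $\phi_\pi(0)$ under $\GL_{2n}\times S_I$.

\begin{lem}\label{Slices}
The following statements hold.
\begin{enumerate}
\item[(i)] The map $\phi_\pi$ is transverse to $b$ and to every $D_\lambda$. It pulls $b$ back to the product of the maps $b$ for the spaces $\A^B$, compatibly with the $T_i$ and $L_i$. It pulls $D_\lambda$ back to the corresponding diagonal if $\lambda$ refines $\pi$, and to the empty set otherwise.
\item[(ii)] The orbits $O_\pi$ cover $W_I$, and $O_{\{I\}}=D_I$. Restriction to $\phi_\pi(0)$ is an isomorphism $\MU^*_{G_I}(O_\pi)\to\MU^*_{\Gamma_\pi}$. The normal space of $O_\pi$ at this point is $\bigoplus_{B\in\pi}T_B\otimes V_B$.
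\end{enumerate}
\end{lem}

\begin{proof}
Given $z$, choose constants $c_B$ such that the sets $\{z_i+c_B:i\in B\}$ are disjoint for different $B\in\pi$. The vector $a=(s+c_B)_{B\in\pi}$ generates the algebra $\phi_\pi(z')$ for all $z'$ near $z$. In particular, this algebra does lie in $W_I$. In the chart \eqref{Chart}, the first component of $\phi_\pi$ is a translation of $\A^I$. This proves (i), and gives the normal space of $D_\pi$ at $\phi_\pi(0)$.

By the Chinese remainder theorem, the isomorphism class of \eqref{Algebra} depends exactly on which of the $z_i$ coincide. Thus the orbits $O_\pi$ cover $W_I$, and $O_\pi$ agrees with $D_\pi$ near $\phi_\pi(0)$. The automorphism group of $\C[s]/s^{2|B|}$ is an extension of $\C^*$ by a unipotent group. It follows that $\Gamma_\pi$ is a maximal compact subgroup of the stabilizer of $\phi_\pi(0)$.

For complex linear algebraic groups $\mathcal H\subset\mathcal G$ with maximal compact subgroups $H\subset G$, the inclusion $G/H\to\mathcal G/\mathcal H$ is a $G$-homotopy equivalence \cite{Mostow}. Hence $O_\pi$ is $G_I$-homotopy equivalent to $G_I/\Gamma_\pi$, which completes the proof of (ii).
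\end{proof}

The next lemma is the argument of Atiyah--Bott \cite{AB} for equivariantly perfect stratifications.

\begin{lem}\label{Detect}
Let $\beta\in\MU_{G_I}(W_I)$ satisfy $\phi_\pi^*\beta=0$ for all $\pi\ne\{I\}$. Then $\beta$ is the pushforward of a class on $D_I$.
\end{lem}

\begin{proof}
List the orbits other than $D_I$ as $O_1,\dots,O_m$, with the number of blocks nonincreasing. Then $U_j=O_1\cup\dots\cup O_j$ is open, and $O_j$ is closed in $U_j$. Suppose that $\beta$ vanishes on $U_{j-1}$, where $U_0=\emptyset$. By the Gysin sequence, $\beta|_{U_j}$ is the pushforward of a class $\nu$ on $O_j$.

By hypothesis and Lemma \ref{Slices}(ii), we have $\beta|_{O_j}=0$. Hence $\nu$ is killed by the Euler class of the normal bundle. The diagonal circle is central in $\Gamma_\pi$ and acts with weight one on $\bigoplus_BT_B\otimes V_B$. Corollary \ref{Regular} now gives $\nu=0$. By induction $\beta$ vanishes on $W_I\setminus D_I$, and the Gysin sequence of $D_I$ finishes the proof.
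\end{proof}

\subsection{The exponential formula}

\begin{prop}\label{Factorization}
There are classes $\mu_I\in\MU_{S_I\times\T}$ such that, for every nonempty $I$, the identity
\begin{equation}\label{Star}
b_*(x^I)=\sum_\lambda(i_\lambda)_*\,\mu^\lambda\bigl((T_B)_{B\in\lambda}\bigr)
\end{equation}
holds both in $\MU_{G_I}(W_I)$ and in $\MU_{S_I\times\T}(\A^I)$.
\end{prop}

\begin{proof}
The right-hand side is the pushforward of a single equivariant class on $\coprod_\lambda D_\lambda$, which we call $\mu^\bullet$. We argue by induction on $|I|$. All terms with $\lambda\ne\{I\}$ are already defined. Let $\beta\in\MU_{G_I}(W_I)$ be $b_*(x^I)$ minus the sum of these terms.

Let $\pi\ne\{I\}$, and write $\alpha_B$ for the class $b_*(x^B)$ on $\A^B$. By Lemma \ref{Slices}(i) and transitivity, $x^I$ pulls back to the product over $\pi$ of the classes $x^B$. Since products over $\pi$ commute with pushforward, base change gives
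\begin{equation*}
\phi_\pi^*b_*(x^I)=\alpha^\pi .
\end{equation*}
On the other hand, a partition refining $\pi$ is a choice of a partition $\lambda_B$ of each $B\in\pi$. Thus $\phi_\pi$ pulls $\coprod_{\lambda\ne\{I\}}D_\lambda$ back to
\begin{equation*}
\prod_{B\in\pi}\Bigl(\coprod_{\lambda_B}D_{\lambda_B}\Bigr)\longrightarrow\prod_{B\in\pi}\A^B .
\end{equation*}
Apply transitivity on each component, with the action of its stabilizer. It shows that $\mu^\bullet$ pulls back to the product over $\pi$ of the classes $\mu^\bullet$ for the spaces $\A^B$. By induction, these classes push forward to the $\alpha_B$. Hence the sum over $\lambda\ne\{I\}$ also pulls back to $\alpha^\pi$, and $\phi_\pi^*\beta=0$.

By Lemma \ref{Detect}, $\beta$ is the pushforward of some $\nu\in\MU_{G_I}(D_I)$. Let $\mu_I\in\MU_{S_I\times\T}$ be the restriction of $\nu$ to $\phi_{\{I\}}(0)$. The class $\mu_I(T_I)$ has the same restriction, so it equals $\nu$ by Lemma \ref{Slices}(ii). This proves \eqref{Star} on $W_I$, and pulling back along $\phi_{\{I\}}$ proves it on $\A^I$. The argument includes the initial case $|I|=1$, where $W_I=D_I$.
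\end{proof}

\begin{proof}[Proof of Theorem \ref{Main}]
On $\A^I$, the map $(i_\lambda)_*$ is multiplication by $e(T\otimes(V_I/V_\lambda))$, and every $T_B$ equals $T$. Divide \eqref{Star} by $e(T\otimes V_I)$ and use Lemma \ref{Affine} to get
\begin{equation}\label{Components}
J_I=\mu_I+\sum_{\lambda\ne\{I\}}\frac{\mu^\lambda}{e(T\otimes V_\lambda)}.
\end{equation}
We have $(\mu/t)^\lambda=\mu^\lambda/e(T\otimes\C^\lambda)$ and $e(T\otimes\C^\lambda)=t\,e(T\otimes V_\lambda)$. Hence \eqref{Components} is the $I$-component of \eqref{ExpFormula}.

Applying $[\ \cdot\ ]_+$ to \eqref{Components} expresses $\mu_I$ in terms of $[J_I]_+$ and the $\mu_B$ with $|B|<|I|$. This proves both uniqueness statements. It also gives \eqref{Recursion}, since $J_I\in\K^-_{S_I}$ for $|I|\ge2$. Finally, multiplying \eqref{Components} by $a$ and applying $\Res$ gives \eqref{Integrals}, by \eqref{Residue}.
\end{proof}

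\begin{exmp}
Take one color and $x_1=1$, and index sets by their size. Then $\mu_1=1$, $\mu_2=0$, and
\begin{equation*}
\mu_3=\int_{\P(V_3)}\frac1{e(T\otimes\Oo(-1))}-\frac1{e(T\otimes V_3)}.
\end{equation*}
Let $\tau_3\in\MU_{S_3}$ be obtained from $\mu_3$ by forgetting the circle action. Formula \eqref{Integrals} gives
\begin{equation*}
[\oM_{0,5}]=[\P(V_4)]+\tr_{S_3}^{S_4}\tau_3\quad\text{in }\MU_{S_4}.
\end{equation*}
The underlying class of $\tau_3$ is $[\P^1]^2-[\P^2]$, so we recover $[\oM_{0,5}]=4[\P^1]^2-3[\P^2]$.
\end{exmp}

\begin{rem}\label{Forget}
Keep $x_1=1$. Forget the symmetric groups, pass to $\MU^*(B\T)=\MU^*[\![t]\!]$, and send a family $(a_n)$ to $\sum a_nq^n/n!$. This takes $\Exp$ to $\exp$, and $J$ to $-E(-t,q)$, where $E$ is the series of \cite[Theorem 1.6]{EB2}. Thus $E(t,q)=t\exp(m(t,q)/t)$ for a power series $m$. If $\bar t=-t+O(t^2)$ is the formal inverse, then
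\begin{equation*}
\frac{\partial E(t,q)}{\partial q}\cdot\frac{E(\bar t,q)}{\bar t}=\frac{\partial m(t,q)}{\partial q}\exp\Bigl(\frac{m(t,q)}t+\frac{m(\bar t,q)}{\bar t}\Bigr).
\end{equation*}
The poles in the exponent cancel, which gives the condition in that theorem.
\end{rem}

\subsection{Weighted curves}

Write $\oM_{g,\mathbf a}=[X/\GL_m]$, where $X$ is the smooth variety of weighted curves with a basis of sections of a fixed very ample power of the weighted log canonical bundle; see \cite{Hassett}. We set
\begin{equation*}
\MU_{S_I}(\oM_{g,\mathbf a})=\MU_{S_I\times U(m)}(X).
\end{equation*}
By (a) and the convexity of the space of Hermitian metrics, this ring is unchanged on passing to a frame bundle. In particular, it does not depend on the presentation.

\begin{proof}[Proof of Theorem \ref{Wall}]
The markings $p_i$ lie in the smooth locus of the universal curve. Hence the divisor $2\sum_ip_i$ is finite and flat of degree $2n$ over $X$, and its fibers, with their evaluation maps, have the form \eqref{Algebra}. Replace $X$ by the frame bundle of the structure sheaf of this divisor. We obtain an equivariant map $X\to W_I$ which pulls back $D_\lambda$ and $T_i$ to the coincidence loci and tangent lines.

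Near a point of $X$, choose a fiber coordinate on the universal curve at each cluster $B$ of coincident markings. The markings can be moved independently, so their coordinates define a submersion to $\prod_BV_B$. It follows that $X\to W_I$ is transverse to the orbits, and hence, by \eqref{Chart}, to $b$ and to the $D_\lambda$. Therefore \eqref{Star} holds on $X$.

It remains to identify $\widetilde X\to X$ with the base change of $\rho$. Locally, $\widetilde X$ is pulled back from the product of the Fulton--MacPherson spaces of the clusters. Their universal curves separate the markings in each cluster, and so give a family of stable curves. The resulting local maps to $X\times_{\oM_{g,\mathbf a}}\oM_{g,I}$ agree where the markings are distinct, and hence glue. The glued map is bijective. Indeed, $\rho$ contracts only rational tails, so both fibers over a curve with clusters $B$ are $\prod_{|B|\ge2}\oM_{0,B_+}$. A bijective holomorphic map of manifolds is an isomorphism. Under it, \eqref{Lines} gives the usual bundles $L_i^\vee$, as it does in the local model.
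\end{proof}

\section{Twisted and orbifold elliptic genera}

We use the notation of Section \ref{EllIntro}, with one color and $x_1=1$.

\subsection{Elliptic characters}

Let $\Lambda'\supset\Lambda$ have index $k$. Since $f_u(z+v)=y(v)f_{u+v}(z)$, we have
\begin{equation}\label{Lifts}
f^{\Lambda'}_v(z):=\frac{f^{\Lambda'}(z+v)}{y(v)^k}=\prod_{u\in\Lambda'/\Lambda}f_{u+v}(z).
\end{equation}
In particular, $f^{\Lambda'}$ has multipliers $y^k$ on $\Lambda'$. It has simple zeros on $\Lambda'$ and simple poles on $w+\Lambda'$. An entire function without zeros and with constant multipliers is a constant times an exponential, so $f^{\Lambda'}$ has the form \eqref{Datum} for $\Lambda'$. This justifies \eqref{Isogeny}. Formula \eqref{Lifts} also shows that the construction is compatible with towers of lattices.

Let $G$ be finite. Given $\varphi\colon A\to G$ and $v\in\Lambda_\Q/\Lambda\subset\Hom(A,\T)$, let $A$ act on $(G\times\T)$-spaces through $(\varphi,v)$. Consider the completed $\T$-equivariant cohomology $\widehat H_\T(X^A;\C)$ of the fixed locus. Its coefficient ring is $\C[\![z]\!]$, where $z=c_1(T)$. The class $F(\xi)$, formed with equivariant Chern roots, is invertible because $w\notin\Lambda_\Q$. Its product with the usual Thom class of $\xi^A$ is a natural multiplicative Thom class for $\xi$ in this theory.

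Pull this Thom class back along a representing map $S^V\wedge X_+\to\mathrm{Th}(\xi)$, and divide by the Thom class of $V$. This defines a natural ring homomorphism
\begin{equation*}
\ch_{\varphi,v}\colon\MU_{G\times\T}(X)\to\widehat H_\T(X^A;\C).
\end{equation*}
It preserves Thom classes. Hence $\ch_{\varphi,v}(t)=f_v(z)$, and for compact $X$,
\begin{equation}\label{Lefschetz}
\ch_{\varphi,v}\int_X\beta=\int_{X^A}\frac{\ch_{\varphi,v}(\beta)}{F(TX)}.
\end{equation}
The classes $e(T\otimes V)$ have nonzero images, so $\ch_{\varphi,v}$ extends to a map $\K_G\to\C(\!(z)\!)$. For a family $a=(a_n)$, define
\begin{equation*}
\ch^\Lambda_v(a)=\sum_n\frac1{n!}\sum_{\varphi\colon A\to S_n}q^\varphi\ch_{\varphi,v}(a_n).
\end{equation*}
Define $\ch_v^{\Lambda'}$ in the same way from the datum \eqref{Isogeny}, using the variables $q_{\Lambda''}$ with $\Lambda''\supset\Lambda'$. The following is a version of the product formula of \cite{DMVV,BL}, whose interpretation through power operations is due to Ganter \cite{Ganter}.

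\begin{lem}\label{Hecke}
For any family $a_n\in\K_{S_n}$, $n\ge1$, we have
\begin{equation*}
\ch_v^\Lambda(\Exp a)=\exp\biggl(\sum_{\Lambda'\supset\Lambda}\frac{\ch_v^{\Lambda'}(a)}{[\Lambda':\Lambda]}\biggr).
\end{equation*}
\end{lem}

\begin{proof}
Applied to the finite set of partitions, \eqref{Lefschetz} shows that $\ch_{\varphi,v}(\Exp(a)_n)$ is the ordinary sum of the $\ch_{\varphi,v}(a^\lambda)$ over the $A$-invariant partitions $\lambda$. Each term is a product over the $A$-orbits of blocks. Consider the orbit of a block $B$, with stabilizer $A'=\Hom(\Lambda',\Z)$ of index $k$. We claim that its factor is the character of $a_B$ for the action of $A'$ on $B$ and the datum on $\Lambda'$.

By multiplicativity we may assume that $a_B\in\K^+_{S_B}$. We may also assume that it is homogeneous, because the mixed terms in $P^k$ of a sum are transfers along sets without $A$-fixed points. Represent $a_B$ by a map $S^V\to\mathrm{Th}(\xi)$. The group $A$ permutes the $k$ factors of its smash power transitively. On $A$-fixed points, this power is the original map on $A'$-fixed points, and $V$ and $\xi$ are replaced by their inductions from $A'$ to $A$. Induction replaces a Chern root with character $u\in\Lambda_\Q/\Lambda'$ by $k$ copies of that root, whose characters are the lifts of $u$. The claim now follows from \eqref{Lifts}.

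Thus the left-hand side is a sum over finite $A$-sets with an invariant partition, weighted by the inverse order of the automorphism group, and the summand is multiplicative under disjoint union. It is therefore the exponential of the sum over those objects for which $A$ is transitive on the blocks. Such an object with stabilizer $A'$, together with a choice of one of its $k$ blocks, is the same as a nonempty finite $A'$-set. An orbit $A'/A''$ in the block corresponds to the orbit $A/A''$, so the variables agree. These objects therefore contribute $\ch_v^{\Lambda'}(a)/k$.
\end{proof}

\subsection{The closed formula}

\begin{proof}[Proof of Theorem \ref{Elliptic}]
All statements about functions of $z$ are meant coefficient-wise in the variables $q_{\Lambda'}$. Since $\ell_0$ is nilpotent, each coefficient of $N$ is meromorphic on $\C$, with poles in finitely many cosets of $\Lambda$ in $\Lambda_\Q$. Moreover $N(z+\omega)=y(\omega)^{-1}N(z)$ for $\omega\in\Lambda$. From \eqref{PolarIntegral}, \eqref{Lefschetz} and the identity $f_{v-v_0}(z)=f_{-v_0}(z+v)/y(v)$, we get
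\begin{equation*}
\ch_v^\Lambda(J)=f_v(z)+q+y(v)N(z+v).
\end{equation*}
On the other hand, Theorem \ref{Main} and Lemma \ref{Hecke} give
\begin{equation*}
\ch_v^\Lambda(J)=f_v(z)\exp\biggl(\sum_{\Lambda'\supset\Lambda}\frac{\ch_v^{\Lambda'}(\mu)}{[\Lambda':\Lambda]\,f_v^{\Lambda'}(z)}\biggr),
\end{equation*}
where each $\ch_v^{\Lambda'}(\mu)$ is a power series in $z$. Define
\begin{equation*}
\tau_{\Lambda'}=\Res_{z=0}\frac{\ch_0^{\Lambda'}(\mu)}{f^{\Lambda'}(z)}.
\end{equation*}
The term of the exponent indexed by $\Lambda'$ is regular if $v\notin\Lambda'$, and has polar part $\tau_{\Lambda'}/([\Lambda':\Lambda]z)$ if $v\in\Lambda'$. These polar parts are canceled by those of $\log\Psi(z+v)$. After dividing by $y(v)$ and translating, we conclude that
\begin{equation}\label{NoPole}
\Psi(z)\biggl(\frac{f(z)}{y(v)^2}+\frac q{y(v)}+N(z)\biggr)
\end{equation}
is regular at $z=v$ for every $v\in\Lambda_\Q$, and vanishes there if $v\in\Lambda$.

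Write $\zeta(z+\omega)=\zeta(z)+\eta(\omega)$. Then $\Psi$ has multipliers $e^{-\delta\eta(\omega)}$. By the transformation law of $\sigma$, replacing $w$ with $w+\delta$ changes the multipliers $y(\omega)^{-1}$ of $\Phi(z;w)$ by the same factor. Hence $\Psi N$ and $\Phi(z;w+\delta)$ have the same multipliers, and for any $u$ the function
\begin{equation*}
H_u(z)=\Psi(z)N(z)\Phi(u-z;w+\delta)
\end{equation*}
is $\Lambda$-periodic. The sum of its residues on $\C/\Lambda$ is zero. These multipliers also show that the summands of $\langle\Phi(u-z;w+\delta)\rangle$ depend only on $v$ modulo $\Lambda$. A change of representatives in $\Psi$ multiplies it by a unit independent of $z$, which affects neither formula in the theorem.

Suppose that $u=0$ or $u\notin\Lambda_\Q$. The function $\Phi(u-z;w+\delta)$ has only simple poles, which lie on $u+\Lambda$, and its residue at $z=u$ is $-1$. Its product with \eqref{NoPole} is therefore regular at $z=v$, and so
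\begin{equation*}
\langle\Phi(u-z;w+\delta)\rangle=-\sum_{v\in\Lambda_\Q/\Lambda}\Res_{z=v}H_u(z).
\end{equation*}
If $u=0$, the sum includes all poles of $H_u$, which gives \eqref{TauEquation}. The same argument applies to the datum on each $\Lambda'$. If $u\notin\Lambda_\Q$, the sum omits only the pole at $z=u$, where the residue is $-\Psi(u)N(u)$. The right-hand side is then $-\Psi(u)N(u)$, which is the stated formula.

It remains to prove uniqueness. Expanding \eqref{TauEquation}, we find that it has the form
\begin{equation*}
\gamma\tau_\Lambda=q+R,
\end{equation*}
where $R$ is a series in $q$ and the $\tau_{\Lambda'}$. Each monomial of $R$ is either at least quadratic, or is a multiple of some $\tau_{\Lambda'}$ with $\Lambda'\ne\Lambda$. Grade each $\tau_{\Lambda'}$ by giving $q_{\Lambda''}$ the weight $[\Lambda'':\Lambda']$. A term of weight $d$ for $\Lambda'$ then has weight $d[\Lambda':\Lambda]$ for $\Lambda$. Hence the part of $\tau_\Lambda$ of weight $d$ is determined by the parts of weight less than $d$ of all the $\tau_{\Lambda'}$. The same holds with any larger lattice in place of $\Lambda$, and induction on $d$ completes the proof.
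\end{proof}

\begin{proof}[Proof of Corollary \ref{Ordinary}]
Set $q_{\Lambda'}=0$ for $\Lambda'\ne\Lambda$. Then only the trivial $\varphi$ contributes to $N$, and $\tau_{\Lambda'}=0$ for $\Lambda'\ne\Lambda$. With $\tau=\tau_\Lambda$, we have $\delta=\tau$ and $\Psi=e^{-\tau\zeta}$, and only $v=0$ contributes to the brackets. Solving \eqref{TauEquation} for $q$ gives the series $q(\tau)=\gamma\tau+O(\tau^2)$ in the statement. The result now follows from Theorem \ref{Elliptic}.
\end{proof}

\end{document}
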